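\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title{\textbf{Ring Constructions and Generation by Injectives\\
via Brutal Truncation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cummings gave conditions under which the property `injectives generate' passes
to an extension ring, or to the middle ring of a recollement. We derive all
five cases of her two main theorems from one proposition, which is proved by
truncating a complex of injectives. The argument needs no ladders of
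recollements and no characterisation of complexes of finite injective
dimension. It also extends the bounded above case from finite dimensional
algebras to Noether algebras.

\medskip\noindent
\emph{Keywords:} Derived categories, Injective generation, Recollements
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a ring $A$, let $\LL_A$ be the localising subcategory of the unbounded
derived category $\D(A)$ generated by the injective modules. One says that
\emph{injectives generate} for $A$ when $\LL_A=\D(A)$. This condition was
proposed by Keller, and Rickard \cite[Theorem 4.3]{Rickard} proved that it
forces a finite dimensional algebra to have finite finitistic dimension. A
counterexample to the finitistic dimension conjecture has recently been
announced \cite{OpenAI}, so the condition should not be expected of every such
algebra.

Cummings \cite{Cummings} found a number of constructions that preserve
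injective generation. The purpose of this paper is to simplify the proofs of
her two main theorems. The first concerns ring extensions.

\begin{thm}[{\cite[Theorem 1.1]{Cummings}}]\label{thm:ext}
Let $B$ be a ring for which injectives generate. Then injectives generate for
each of the following rings $A$.
\begin{enumerate}[label=(\roman*)]
\item A trivial extension $A=B\ltimes M$ in which the left $A$-module $(0,M)$
has finite flat dimension. [Proposition~\ref{prop:trivial}]
\item A Frobenius extension of $B$. [Proposition~\ref{prop:frobenius}]
\item An almost excellent extension of $B$. [Proposition~\ref{prop:frobenius}]
\end{enumerate}
\end{thm}

The second concerns recollements. By a \emph{Noether algebra} we mean an
algebra that is finitely generated as a module over a commutative noetherian
ring. When $A$ is a finite dimensional algebra over a field, the next
statement is \cite[Theorem 1.2]{Cummings}. Part (i) for arbitrary rings is
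\cite[Proposition 6.15(i)]{Cummings}.

\begin{thm}\label{thm:rec}
Let $B$ and $C$ be rings for which injectives generate, and let
$(R)=(\D(B),\D(A),\D(C))$ be a recollement. Then injectives generate for $A$
in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item $(R)$ restricts to bounded below derived categories.
[Proposition~\ref{prop:below}]
\item $(R)$ restricts to bounded above derived categories and $A$ is a Noether
algebra. [Proposition~\ref{prop:above}]
\end{enumerate}
\end{thm}

The method of \cite{Cummings} is to find functors that preserve bounded
complexes of injectives. This calls for characterisations of several classes
of complexes by their homomorphism groups, and for rules transferring these
across adjunctions \cite[Subsection 2.4]{Cummings}. In
Theorem~\ref{thm:rec}(ii) the embedding $i_*\colon\D(B)\to\D(A)$ need not be
such a functor. Cummings therefore uses two results of Angeleri H\"ugel,
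Koenig, Liu and Yang \cite[Propositions 3.2 and 4.11]{AKLY} to obtain two more
adjoints, and argues in the second recollement that they define. For later
accounts and other settings, see \cite{CummingsNote}, \cite{KP} and
\cite[Section 6]{KPV}.

We observe that such functors are not needed. If $I$ is an injective
$B$-module, then $I$ is a direct summand of $i^!E$, where $E$ is a brutal
truncation of an injective resolution of $i_*I$, and this is enough.
Proposition~\ref{prop:key} states the observation for a general pair of
functors. Each case of Theorem~\ref{thm:ext} is one application of it, and
each case of Theorem~\ref{thm:rec} is two applications, to functors of the
given recollement. The hypothesis on $A$ enters only in
Lemma~\ref{lem:coproducts}, which is proved by the same truncation. No result
of \cite{Cummings} or \cite{AKLY} is assumed. The saving is largest in
Theorem~\ref{thm:rec}(ii). In Theorem~\ref{thm:ext} we keep Cummings' choice
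of functors and shed only the supporting theory.

Several ingredients are borrowed. Testing a coproduct preserving functor on
injectives, and concluding with a recollement triangle, both come from
\cite[Propositions 2.8 and 6.5]{Cummings}. Splitting a complex off a
truncation is a standard device, familiar from the proof that compact
complexes are perfect. So is summing shifted complexes to get a uniform bound;
compare the proof of \cite[Theorem 4.3]{Rickard}. For finite dimensional
algebras, Lemma~\ref{lem:coproducts} follows from the results of \cite{AKLY}
cited above. For these algebras, Chen, Sun and Zhang
\cite[Proposition 3.3 and Example 3.4]{CSZ} lift bounded complexes of finitely
generated injectives along $i^!$ up to summands, using Brown--Comenetz duality
and Neeman's localisation theorem.

\subsection*{Layout of the paper}

Section~\ref{sec:prelim} contains the truncation argument.
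Theorem~\ref{thm:ext} is deduced in Section~\ref{sec:ext} and
Theorem~\ref{thm:rec} in Section~\ref{sec:rec}. Section~\ref{sec:dual}, which
is not needed for either theorem, recovers the companion statements of
\cite[Theorem 6.3]{Cummings} on ladders and on cogeneration by projectives.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and standard facts}

We work with unital rings, right modules and cochain complexes. Products and
coproducts are indexed by sets, and functors between derived categories are
triangle functors. A functor \emph{preserves $\D^+$} if it preserves the
property of having cohomology bounded below, and \emph{preserves $\D^-$} if it
preserves that of having cohomology bounded above.

We write $X^{>n}$, $X^{\le n}$, and so on, for the brutal truncations of a
complex $X$. They form triangles
\begin{equation}\label{eq:trunc}
X^{>n}\longrightarrow X\longrightarrow X^{\le n}\longrightarrow X^{>n}[1].
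\end{equation}
In any triangle $U\to V\to W\to U[1]$, the object $V$ is a summand of $W$ if
the first map vanishes, and of $U$ if the second does.

We use the following standard facts. See \cite{Spaltenstein} and
\cite[Sections 3 and 5]{Keller} for (F1) and (F3), and
\cite[Propositions 2.1 and 2.2]{Rickard} for (F4).
\begin{enumerate}[label=(F\arabic*)]
\item Each object of $\D(A)$ is represented by a complex of injective modules,
and also by a complex of free modules.
\item If $I$ is an injective module then
$\Hom_{\D(A)}(X,I)\cong\Hom_A(H^0X,I)$. If $P$ is a projective module then
$\Hom_{\D(A)}(P,X)\cong\Hom_A(P,H^0X)$.
\item An object $X$ is compact, that is, $\Hom_{\D(A)}(X,-)$ preserves
coproducts, if and only if it is perfect, that is, isomorphic to a bounded
complex of finitely generated projectives.
\item A localising subcategory of $\D(A)$, that is, a triangulated subcategory
closed under coproducts, is closed under summands. It contains every bounded
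above complex whose terms it contains. It equals $\D(A)$ if it contains $A$.
\end{enumerate}

\subsection{Functors}

\begin{lemma}\label{lem:tail}
Let $A$ and $S$ be rings, $F\colon\D(A)\to\D(S)$ a functor and $X$ a complex
of $A$-modules.
\begin{enumerate}[label=(\roman*)]
\item If $F$ preserves $\D^+$ then $H^0F(X^{>n})=0$ for $n\gg0$.
\item If $F$ preserves $\D^-$ then $H^0F(X^{<-n})=0$ for $n\gg0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The complex $Z=\bigoplus_{n\ge0}X^{>n}[n]$ lies in positive degrees, and
$H^0F(X^{>n})$ is a summand of $H^{-n}(FZ)$. This gives (i). For (ii) use
$\bigoplus_{n\ge0}X^{<-n}[-n]$, which lies in negative degrees.
\end{proof}

\begin{prop}\label{prop:key}
Let $A$ and $S$ be rings such that injectives generate for $S$. Let
$F\colon\D(A)\to\D(S)$ preserve $\D^+$ and let $G\colon\D(S)\to\D(A)$ preserve
coproducts. Then $G$ takes values in $\LL_A$ if either
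\begin{enumerate}[label=(\alph*)]
\item $G$ is right adjoint to $F$, or
\item $FG\cong\mathrm{id}$ and $GF(\LL_A)\subseteq\LL_A$.
\end{enumerate}
\end{prop}

\begin{proof}
The objects that $G$ sends into $\LL_A$ form a localising subcategory, so it
suffices to show that $GI\in\LL_A$ for each injective $S$-module $I$.
Represent $GI$ by a complex of injectives $J$. By Lemma~\ref{lem:tail} and
(F2) there is an $n$ with
\[
\Hom_{\D(S)}\bigl(F(J^{>n}),I\bigr)=0,
\]
and $J^{\le n}\in\LL_A$ by (F4). Consider the triangle \eqref{eq:trunc} for
$J$.

In case (a) the map $J^{>n}\to J\cong GI$ is zero by adjunction. So $GI$ is a
summand of $J^{\le n}\in\LL_A$.

In case (b) the map $F(J^{>n})\to FJ\cong I$ is zero. So $I$ is a summand of
$F(J^{\le n})$, and $GI$ is a summand of $GF(J^{\le n})\in\LL_A$.
\end{proof}

\section{Ring homomorphisms}\label{sec:ext}

In this section we prove Theorem~\ref{thm:ext}. By (F4), the task in each case
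is to show that $A\in\LL_A$.

\subsection{Trivial extensions}

\begin{defn}[Trivial extension]
For a $(B,B)$-bimodule $M$, the ring $B\ltimes M$ is the group $B\oplus M$
with product $(b,m)(b',m')=(bb',bm'+mb')$.
\end{defn}

\begin{prop}\label{prop:trivial}
Let $A=B\ltimes M$, and assume that the left $A$-module $N=(0,M)$ has finite
flat dimension. If injectives generate for $B$, then they generate for $A$.
\end{prop}

\begin{proof}
The left $A$-module $B=A/N$ has a finite flat resolution, so
$F=-\otimes^L_AB$ preserves $\D^+$. Its right adjoint is restriction along
$A\to B$, which preserves coproducts. By Proposition~\ref{prop:key}(a), every
module annihilated by $N$ lies in $\LL_A$. Both $N$ and $A/N$ are such
modules, so $A\in\LL_A$.
\end{proof}

\subsection{Frobenius and almost excellent extensions}

\begin{defn}[Frobenius extension, almost excellent extension]
Let $B\to A$ be a ring homomorphism such that $A_B$ is finitely generated and
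projective.
\begin{itemize}
\item It is a \emph{Frobenius extension} if $\Hom_B(A,B)\cong A$ as
$(B,A)$-bimodules.
\item It is an \emph{almost excellent extension} if every short exact sequence
of $A$-modules that splits over $B$ splits over $A$, the module ${}_BA$ is
flat, and $A=\sum_{r=1}^m a_rB$ for elements $a_r$ with $a_rB=Ba_r$.
\end{itemize}
\end{defn}

\begin{prop}\label{prop:frobenius}
Let $B\to A$ be a Frobenius or almost excellent extension. If injectives
generate for $B$, then they generate for $A$.
\end{prop}

\begin{proof}
Let $F$ be restriction along $B\to A$. Its right adjoint $G=\Hom_B(A,-)$ is
exact and preserves coproducts, as $A_B$ is finitely generated and projective.
By Proposition~\ref{prop:key}(a), $G$ takes values in $\LL_A$.

In the Frobenius case $A\cong GB$. In the almost excellent case, the
$A$-linear map $A\to\Hom_B(A,A)$ given by $a\mapsto(x\mapsto ax)$ is split
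over $B$ by evaluation at $1$. It therefore splits over $A$, and $A$ is a
summand of $GFA$.
\end{proof}

\section{Recollements of derived module categories}\label{sec:rec}

In this section we prove Theorem~\ref{thm:rec}.

\begin{defn}[Recollement {\cite{BBD}}]
A recollement $(R)=(\D(B),\D(A),\D(C))$ consists of functors
\[
\D(B)\xrightarrow{\ i_*\ }\D(A)\xrightarrow{\ j^*\ }\D(C)
\]
with $j^*i_*=0$, and adjoints $i^*\dashv i_*\dashv i^!$ and
$j_!\dashv j^*\dashv j_*$. The functors $i_*$, $j_!$ and $j_*$ are required to
be fully faithful, and each $X\in\D(A)$ to lie in triangles
\begin{gather}
j_!j^*X\longrightarrow X\longrightarrow i_*i^*X\longrightarrow j_!j^*X[1],
\label{eq:first}\\
i_*i^!X\longrightarrow X\longrightarrow j_*j^*X\longrightarrow i_*i^!X[1].
\label{eq:second}
\end{gather}
It \emph{restricts to bounded below (above) derived categories} if all six
functors preserve $\D^+$ (respectively $\D^-$).
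\end{defn}

Full faithfulness gives $j^*j_!\cong\mathrm{id}$ and
$i^!i_*\cong\mathrm{id}\cong i^*i_*$. Being left adjoints, $i^*$, $i_*$, $j_!$
and $j^*$ preserve coproducts. Adjunction also gives
\begin{equation}\label{eq:cohomology}
H^n(j^*X)\cong\Hom_{\D(A)}(j_!C,X[n]),\qquad
H^n(i^!X)\cong\Hom_{\D(A)}(i_*B,X[n]).
\end{equation}
In particular $j_!C$ is compact, and hence perfect.

\subsection{Bounded below recollements}

\begin{prop}\label{prop:below}
Let $(R)$ be a recollement in which $i^*$ and $j^*$ preserve $\D^+$. If
injectives generate for $B$ and $C$, then they generate for $A$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:key}(a) with $(F,G)=(i^*,i_*)$, the functor $i_*$
takes values in $\LL_A$. So, by \eqref{eq:first},
\[
X\in\LL_A\iff j_!j^*X\in\LL_A .
\]
The forward implication lets us apply Proposition~\ref{prop:key}(b) with
$(F,G)=(j^*,j_!)$, so $j_!$ takes values in $\LL_A$. The reverse implication
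now gives $\LL_A=\D(A)$.
\end{proof}

\subsection{Bounded above recollements}

The same argument works with the other triangle, once we know that $j_*$
preserves coproducts.

\begin{lemma}\label{lem:coproducts}
Let $(R)$ be a recollement with $A$ a Noether algebra. If $j_*$ preserves
$\D^-$ then it preserves coproducts.
\end{lemma}

\begin{proof}
Let $k$ be the base ring of $A$. As $j_!C$ is perfect, both $\End(j_!C)$ and
$\bigoplus_n\Hom(j_!C,A[n])$ are finitely generated $k$-modules. Hence
$C\cong\End(j_!C)$ is noetherian and, by \eqref{eq:cohomology},
$\bigoplus_nH^n(j^*A)$ is a finitely generated $C$-module. So $j^*A$ is
represented by a bounded above complex $Q$ of finitely generated projectives.
By adjunction,
\[
\Hom_{\D(C)}(Q,-)\cong H^0j_*(-).
\]
Lemma~\ref{lem:tail}(ii) shows that the map $Q\to Q^{<-n}$ is zero in $\D(C)$
for large $n$. Thus $Q$ is a summand of the perfect complex $Q^{\ge-n}$, and
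so is compact. Therefore $H^0j_*$ preserves coproducts, and by shifting so
does $j_*$.
\end{proof}

\begin{prop}\label{prop:above}
Let $(R)$ be a recollement that restricts to bounded above derived categories,
with $A$ a Noether algebra. If injectives generate for $B$ and $C$, then they
generate for $A$.
\end{prop}

\begin{proof}
The objects $j_!C$ and $i_*B$ have cohomology bounded above, so $j^*$ and
$i^!$ preserve $\D^+$ by \eqref{eq:cohomology}. By Lemma~\ref{lem:coproducts}
and Proposition~\ref{prop:key}(a) with $(F,G)=(j^*,j_*)$, the functor $j_*$
takes values in $\LL_A$. So, by \eqref{eq:second},
\[
X\in\LL_A\iff i_*i^!X\in\LL_A .
\]
The forward implication lets us apply Proposition~\ref{prop:key}(b) with
$(F,G)=(i^!,i_*)$, so $i_*$ takes values in $\LL_A$. The reverse implication
now gives $\LL_A=\D(A)$.
\end{proof}

Theorems~\ref{thm:ext} and~\ref{thm:rec} are now proved.

\section{Ladders and cogeneration by projectives}\label{sec:dual}

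We finish by showing that the method covers the rest of
\cite[Theorem 6.3]{Cummings}. Let $\PP_A$ be the smallest triangulated
subcategory of $\D(A)$ that is closed under products and contains the
projective modules. \emph{Projectives cogenerate} for $A$ if $\PP_A=\D(A)$.
The subcategory $\PP_A$ is closed under summands, by the Eilenberg swindle. It
contains every bounded below complex of projectives, since such a complex is
the homotopy limit of its bounded brutal truncations.

\begin{prop}\label{prop:dual}
Let $A$ and $S$ be rings such that projectives cogenerate for $S$. Let
$F\colon\D(A)\to\D(S)$ preserve $\D^-$ and let $G\colon\D(S)\to\D(A)$ preserve
products. Then $G$ takes values in $\PP_A$ if either
\begin{enumerate}[label=(\alph*)]
\item $G$ is left adjoint to $F$, or
\item $FG\cong\mathrm{id}$ and $GF(\PP_A)\subseteq\PP_A$.
\end{enumerate}
\end{prop}

\begin{proof}
It suffices to treat $GP$ for a projective module $P$. Represent $GP$ by a
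complex of projectives $Q$. For large $n$ we have $\Hom(P,F(Q^{<-n}))=0$, by
Lemma~\ref{lem:tail}(ii) and (F2). Hence $GP$ is a summand of $Q^{\ge-n}$ in
case (a), and of $GF(Q^{\ge-n})$ in case (b).
\end{proof}

A \emph{ladder of height two} \cite[Section 3]{AKLY} is a pair of
recollements, called upper and lower, with their outer terms interchanged,
such that the functors $j^*,j_*,i_*,i^!$ of the upper one are the functors
$i^*,i_*,j_!,j^*$ of the lower one. Any recollement in a taller ladder belongs
to such a pair.

\begin{thm}[{\cite[Theorem 6.3(i)(a) and (ii)]{Cummings}}]
Let $(R)$ be a recollement.
\begin{enumerate}[label=(\roman*)]
\item If $(R)$ belongs to a ladder of height two and injectives generate for
$B$ and $C$, then they generate for $A$.
\item If projectives cogenerate for $B$ and $C$, then they cogenerate for $A$
in each of the following cases.
\begin{enumerate}[label=(\alph*)]
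\item $(R)$ belongs to a ladder of height two.
\item $(R)$ restricts to bounded above derived categories.
\item $(R)$ restricts to bounded below derived categories and $A$ is a finite
dimensional algebra over a field $k$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Part (ii)(b).} Apply Proposition~\ref{prop:dual}(a) to $(i^!,i_*)$ and
then Proposition~\ref{prop:dual}(b) to $(j^*,j_*)$, using \eqref{eq:second} as
in Section~\ref{sec:rec}. This needs only that $i^!$ and $j^*$ preserve
$\D^-$.

\emph{Parts (i) and (ii)(a).} In every recollement $j^*$ preserves both $\D^+$
and $\D^-$, by \eqref{eq:cohomology} and because $j_!C$ is perfect. So
Proposition~\ref{prop:below} applies to the lower recollement of the ladder,
and the previous paragraph to the upper one.

\emph{Part (ii)(c).} Suppose that a functor $F$ has a right adjoint $G$ that
preserves $\D^+$. If $X$ is bounded above and $I$ is an injective cogenerator,
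then $\Hom(H^nFX,I)\cong\Hom(X,GI[-n])=0$ for $n\gg0$. Thus $i^*$, $j_!$ and
$j^*$ preserve $\D^-$ as well as $\D^+$. We claim that $j_!$ preserves
products. Given this, apply Proposition~\ref{prop:dual}(a) to $(j^*,j_!)$ and
then Proposition~\ref{prop:dual}(b) to $(i^*,i_*)$, using \eqref{eq:first}.

To prove the claim, let $Y=(Y_\lambda)_{\lambda\in\Lambda}$ be a family of
complexes of free $C$-modules, and put
$\Phi(Y)=i^*\prod_\lambda j_!Y_\lambda$. The cone of
$j_!\prod Y_\lambda\to\prod j_!Y_\lambda$ is killed by $j^*$. Since
$i^*j_!=0$, its image under $i^*$ is $\Phi(Y)$. By \eqref{eq:first} it
suffices to show that $\Phi(Y)=0$.

Represent $j_!C$ by a complex $P$ of finite total dimension. If every
$Y_\lambda$ is concentrated in degree zero, then for suitable vector spaces
$V_\lambda$ we have
\[
\prod j_!Y_\lambda\cong\prod(P\otimes_kV_\lambda)
\cong P\otimes_k\prod V_\lambda .
\]
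This is a coproduct of copies of $j_!C$, so $i^*$ kills it. For general $Y$,
induction on length shows that $\Phi$ kills the brutal truncation of $Y$ to
any interval $[-n,n]$. To handle the two tails, put $Z=\bigoplus Y_\lambda$
and let $T$ be the functor $X\mapsto i^*\bigl((j_!X)^\Lambda\bigr)$, which
preserves $\D^+$ and $\D^-$. Then $\Phi(Y^{>n})$ and $\Phi(Y^{<-n})$ are
summands of $T(Z^{>n})$ and $T(Z^{<-n})$. By Lemma~\ref{lem:tail}, both have
$H^0=0$ for large $n$. Hence $H^0\Phi(Y)=0$, and shifting $Y$ gives
$\Phi(Y)=0$.
\end{proof}

\end{document}
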